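\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}_d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pat}{\partial_t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Local strong solutions to the compressible non-Newtonian Navier-Stokes equations without maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kalousek, M\'acha and Ne\v{c}asov\'a \cite{KMN} on local strong solutions for compressible non-Newtonian fluids with large data. The solution is built by freezing the coefficients on short time steps, and one application of the Duhamel formula bounds the approximations. The only result needed from harmonic analysis is the scalar Mikhlin theorem in the space variable. The bounds are uniform in time, so they cover all time exponents at once. We also show that the time derivative of the density in the original statement has to be taken along particle paths.
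\end{abstract}

\section{Introduction}
Let $\Omega=\R^d/(2\mathbb Z)^d$, $d\ge2$, be the torus and let $Q_T=(0,T)\times\Omega$. The density $\varrho$ and the velocity $u$ of a barotropic fluid with pressure $\pi$ are governed by
\begin{equation}\label{NS}
\begin{aligned}
\pat(\varrho u)+\dvr(\varrho u\otimes u)+\nabla\pi(\varrho)&=\dvr\cS(\nabla u)&&\text{in }Q_T,\\
\pat\varrho+\dvr(\varrho u)&=0&&\text{in }Q_T,\\
(\varrho,u)(0,\cdot)&=(\varrho_0,u_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
The viscous stress is given by
\begin{equation}\label{S}
\cS(G)=2\mu(|G^\circ|^2)G^\circ+\eta(\tr G)(\tr G)\Id,
\end{equation}
where $G^\circ$ is the traceless part of $\sym G=\frac12(G+G^\top)$.

\subsection{Discussion and main result}
For constant viscosities, strong solutions in Sobolev spaces were studied by Solonnikov \cite{Sol}, Str\"ohmer \cite{Str}, and Enomoto and Shibata \cite{EnSh}, among many others. Bothe and Pr\"uss \cite{BP} treated incompressible fluids with shear-dependent viscosity.

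Local existence for \eqref{NS}--\eqref{S} is due to Kalousek, M\'acha and Ne\v{c}asov\'a \cite{KMN}. They prove that the linearized system for the density and the velocity is $\mathcal R$-sectorial, deduce maximal $L^p$--$L^q$ regularity from the Weis theorem, and conclude by a contraction argument. Later, Al Taki \cite{AT} and Fang, Chang and Guo \cite{FCG} considered fluids of power-law type. Al Baba, Al Taki and Hussein \cite{AAH} admitted vacuum for $d=3$, under the hypothesis of a $W^{2,q}$ estimate for the nonlinear elliptic system. A closely related problem is nonlinear viscoelasticity, which has the same structure as the Lagrangian form of \eqref{NS}. It was solved locally in time by Potier-Ferry \cite{PF}, using Sobolevskii's theory of evolution operators, and by Lewicka and Mucha \cite{LM}, using maximal $L^p$ regularity.

Our purpose is to prove the following form of the theorem of \cite{KMN} without either of these two theories.

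\begin{Theorem}\label{main}
Let $\mu,\pi\in C^2([0,\infty))$ and $\eta\in C^2(\R)$, and assume that
\begin{equation}\label{hyp}
\mu(s)+2\mu'(s)s>0\quad(s\ge0),\qquad \eta(r)+\eta'(r)r>0\quad(r\in\R).
\end{equation}
Let $d<q<\infty$, let $u_0\in W^{2,q}(\Omega)$, and let $\varrho_0\in W^{1,q}(\Omega)$ be a positive density with $1/\varrho_0\in L^\infty(\Omega)$. Then, for some $T>0$, problem \eqref{NS} has a solution with $\varrho>0$ such that, for every $p\in[1,\infty]$,
\begin{equation}\label{regE}
\begin{gathered}
\varrho,\ \pat\varrho+u\cdot\nabla\varrho\in L^p(0,T;W^{1,q}(\Omega)),\qquad u\in L^p(0,T;W^{2,q}(\Omega)),\\
\pat\varrho,\ \pat u\in L^p(0,T;L^q(\Omega)).
\end{gathered}
\end{equation}
The density $\tilde\varrho$ and the velocity $v$ in Lagrangian coordinates satisfy
\begin{equation}\label{regL}
\tilde\varrho\in W^{1,p}(0,T;W^{1,q}(\Omega)),\qquad v\in L^p(0,T;W^{2,q}(\Omega))\cap W^{1,p}(0,T;L^q(\Omega)).
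\end{equation}
\end{Theorem}

In \cite{KMN} it is assumed that $\mu\in C^3$ and $\frac{2q}{q-d}<p<\infty$. There is one more difference between the two statements, and it cannot be avoided.

\begin{Remark}\label{rem}
The solution in \cite{KMN} is constructed in Lagrangian coordinates, in the class \eqref{regL}. The statement there does not distinguish $\tilde\varrho$ from $\varrho$ and lists $\pat\varrho\in L^p(0,T;W^{1,q}(\Omega))$. This is true for the derivative along particle paths, as \eqref{regE} and \eqref{regL} assert. For the derivative at fixed $x$ it is false in general.

To see this, take $\mu=\eta=\pi\equiv1$, $u_0=e_1$ and $\varrho_0(x)=1+|x_1|$ for $|x_1|\le1$. Suppose that an Eulerian solution $(\varrho,u)$ lies in the spaces in \eqref{regL}, with $p>\frac{2q}{q-d}$. Then $\varrho$ is continuous, and hence positive for small times. Testing the momentum equation by $u-e_1$ gives
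\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\varrho|u-e_1|^2\dx=-\int_\Omega\cS(\nabla u):\nabla u\dx\le0 .
\]
For small times we therefore have $u=e_1$ and $\varrho(t,x)=\varrho_0(x-te_1)$. Thus $\pat\varrho(t,\cdot)$ jumps between $1$ and $-1$ and is not in $W^{1,q}(\Omega)$, a contradiction.
\end{Remark}

The proof exploits the fact that $u_0$ belongs to the domain of the elliptic operator. In Lagrangian coordinates the density is explicit, and a single equation $\pat v=A(t)v+f(t)$ remains, where $A$ and $f$ depend on $v$. If $v$ is bounded in $W^{2,q}$ and $\pat v$ is bounded in $L^q$, then $A$ and $f$ are H\"older continuous in time. This compensates for the singularity $1/t$ of an analytic semigroup acting from $L^q$ to $W^{2,q}$. The resulting integral converges absolutely, so no singular integral in time has to be estimated. We apply this observation to a time-stepping scheme and pass to the limit by the Arzel\`a--Ascoli theorem. No contraction estimates are needed, and the nonlinear terms never have to be expanded.

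The individual devices are known. Eliminating the density is standard, see for instance \cite{Dan}. Comparing $A(s)$ with the operator frozen at the final time comes from the theory of Sobolevskii \cite{Sob} and Tanabe \cite{Tan}; see also Acquistapace and Terreni \cite{AcTe}. In this respect \cite{PF} is the closest predecessor of our argument. Approximation of quasilinear equations by means of linear semigroups appears in Murphy \cite{Mur} and, as a numerical method for parabolic problems, in Gonz\'alez and Thalhammer \cite{GoTh}. The resolvent estimate we use is of the type established by Agmon \cite{Ag}, and we include its proof.

Section \ref{sec:ex} contains the nonlinear argument and Section \ref{sec:lin} the linear estimate. The textbook results we rely on are stated in the Appendix.

\subsection{Notation and ellipticity}
We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q=L^q(\Omega)$ and $W^{k,q}=W^{k,q}(\Omega)$. Tensors carry the Euclidean norm, and $(\nabla u)_{jl}=\partial_lu_j$. For a family $a=(a^{lm})_{l,m=1}^d$ of real $d\times d$ matrices we put
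\[
a\nabla^2w=\sum_{l,m}a^{lm}\partial_l\partial_mw,\qquad a[\xi]=\sum_{l,m}a^{lm}\xi_l\xi_m .
\]
We call $a$ \emph{elliptic} if $a[\xi]$ is symmetric and positive definite for all $\xi\in\R^d\setminus\{0\}$. Elliptic families form a convex set.

As in \cite{BP,KMN}, ellipticity comes from the derivative of the $C^2$ mapping $\cS$. With $s=|G^\circ|^2$ and $r=\tr G$,
\[
\cS'(G)H:K=2\mu(s)H^\circ:K^\circ+4\mu'(s)(G^\circ:H^\circ)(G^\circ:K^\circ)+(\eta(r)+\eta'(r)r)\tr H\tr K .
\]
This form is symmetric in $H$ and $K$. By \eqref{hyp}, $\mu(0)>0$ and $\tau\mapsto\tau\mu(\tau^2)$ is strictly increasing, so $\mu>0$. For $K=H$, the Cauchy--Schwarz inequality bounds the sum of the first two terms from below by $2\min\{\mu(s),\mu(s)+2\mu'(s)s\}|H^\circ|^2$. Hence $\cS'(G)H:H>0$ whenever $\sym H\ne0$. Since $|\sym(w\otimes\xi)|^2\ge\frac12|w|^2|\xi|^2$, we obtain
\begin{equation}\label{LH}
\cS'(G)(w\otimes\xi):(w\otimes\xi)>0\qquad\text{for all }w,\xi\in\R^d\setminus\{0\}.
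\end{equation}

\section{Local-in-time existence}\label{sec:ex}
We now prove Theorem \ref{main}, using the linear Theorem \ref{lin} from the next section. It suffices to consider $p=\infty$.

\subsection{The equation in Lagrangian coordinates}
For a vector field $v$ on $Q_T$ let
\[
X(t,y)=y+\int_0^tv(s,y)\ds,\qquad F=F_v=\nabla X=\Id+\int_0^t\nabla v\ds .
\]
We look for a solution of \eqref{NS} in the form
\begin{equation}\label{ansatz}
u(t,X(t,y))=v(t,y),\qquad \varrho(t,X(t,y))=\tilde\varrho(t,y):=\frac{\varrho_0(y)}{\det F(t,y)}.
\end{equation}
The change of variables will be justified in Section \ref{sec:lim}. For $\tilde g(t,y)=g(t,X(t,y))$ the chain rule reads
\begin{equation}\label{chain}
(\nabla g)(t,X)=\nabla\tilde g\,F^{-1},\qquad(\pat g+u\cdot\nabla g)(t,X)=\pat\tilde g .
\end{equation}
Jacobi's formula for the derivative of a determinant gives
\begin{equation}\label{mass}
\pat\tilde\varrho=-\tilde\varrho\,\tr(\nabla v\,F^{-1}),
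\end{equation}
which by \eqref{chain} is the continuity equation. The momentum equation becomes
\begin{equation}\label{mom}
\pat v_j=\frac{\det F}{\varrho_0}\sum_{l,m}(F^{-1})_{ml}\,\partial_m\Big(\cS_{jl}(\nabla v\,F^{-1})-\pi\Big(\frac{\varrho_0}{\det F}\Big)\delta_{jl}\Big).
\end{equation}

The expression in the large parentheses is a $C^2$ function of
\[
Z_v=(\varrho_0,F_v,\nabla v)\in\mathcal O:=(0,\infty)\times\{F:\det F>0\}\times\R^{d\times d}.
\]
By the chain rule, the right-hand side of \eqref{mom} is therefore linear in $\nabla Z_v$, with coefficients that are $C^1$ functions of $Z_v$. Separating the terms with $\nabla^2v$, we write the problem as
\begin{equation}\label{Lag}
\pat v=a(Z_v)\nabla^2v+f_v,\qquad f_v:=b(Z_v)(\nabla\varrho_0,\nabla F_v),\qquad v(0)=u_0 .
\end{equation}
Here $a,b\in C^1(\mathcal O)$, and the values of $b$ are linear maps. At $F=\Id$ we have
\[
w'\cdot a(r,\Id,G)[\xi]w=r^{-1}\,\cS'(G)(w\otimes\xi):(w'\otimes\xi)\qquad(w,w',\xi\in\R^d),
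\]
so $a(r,\Id,G)$ is elliptic by \eqref{LH} and the symmetry of $\cS'(G)$. Nothing else about $a$ and $b$ will be used.

\subsection{H\"older continuity of the coefficients}
Since $q>d$, the function $Z_0=(\varrho_0,\Id,\nabla u_0)$ is continuous, and its range is a compact subset of $\mathcal O$. Let $\varepsilon>0$ and $N\ge1$ be the constants of Theorem \ref{lin} for $a_0=a(Z_0)$. Fix $\delta\in(0,\frac12]$ so small that the closed $\delta$-neighbourhood $\mathcal K$ of $Z_0(\Omega)$ lies in $\mathcal O$ and
\begin{equation}\label{delta}
\|Z-Z_0\|_\infty\le\delta\quad\Longrightarrow\quad\|a(Z)-a(Z_0)\|_\infty\le\varepsilon .
\end{equation}
The functions $a$ and $b$ are bounded and Lipschitz on the compact set $\mathcal K$. We define, in this order,
\[
B=(\|\nabla\varrho_0\|_q+1)\max_{\mathcal K}|b|,\qquad M=N(\|u_0\|_{2,q}+B)+1,\qquad R=N(M+B),
\]
and we put $\alpha=\frac12(1-\frac dq)>0$. For $\tau\ge0$ let $V_\tau$ be the set of all $v:[0,\tau]\to W^{2,q}$ such that
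\[
v(0)=u_0,\qquad\|v(t)\|_{2,q}\le R,\qquad\|v(t)-v(s)\|_q\le R|t-s|\qquad(s,t\in[0,\tau]).
\]

\begin{Lemma}\label{holder}
There are $T_0\in(0,1]$ and $L>0$ such that, for all $\tau\le T_0$, $v\in V_\tau$ and $s,t\in[0,\tau]$,
\begin{gather}
\|Z_v(t)-Z_0\|_\infty\le\delta,\qquad\|f_v(t)\|_q\le B,\label{h1}\\
\|a(Z_v(t))-a(Z_v(s))\|_\infty+\|f_v(t)-f_v(s)\|_q\le L|t-s|^\alpha .\label{h2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\tau\le1$. The interpolation inequality of Proposition \ref{GN} gives
\begin{equation}\label{equi}
\|v(t)-v(s)\|_{C^1(\Omega)}\le cR|t-s|^\alpha ,
\end{equation}
and the definition of $F_v$ gives $\|F_v(t)-F_v(s)\|_{1,q}\le cR|t-s|$. Since $W^{1,q}\hookrightarrow L^\infty$,
\[
\|Z_v(t)-Z_v(s)\|_\infty+\|\nabla F_v(t)-\nabla F_v(s)\|_q\le c_1R|t-s|^\alpha
\]
with $c_1=c_1(d,q)$. Choose $T_0\le1$ with $c_1RT_0^\alpha\le\delta$. Taking $s=0$, we find $\|Z_v(t)-Z_0\|_\infty\le\delta$ and $\|\nabla F_v(t)\|_q\le1$, which yields \eqref{h1}. Estimate \eqref{h2} follows because $a$ and $b$ are Lipschitz on $\mathcal K$ and
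\begin{align*}
f_v(t)-f_v(s)={}&\big(b(Z_v(t))-b(Z_v(s))\big)(\nabla\varrho_0,\nabla F_v(t))\\
&+b(Z_v(s))(0,\nabla F_v(t)-\nabla F_v(s)).\qedhere
\end{align*}
\end{proof}

\subsection{The time-stepping argument}
Fix $T\in(0,T_0]$ such that
\begin{equation}\label{T}
NL(R+1)T^\alpha\le\alpha .
\end{equation}
For $n\in\mathbb N$ let $t_k=kT/n$. Starting from $v(0)=u_0$, we define a continuous function $v$ by solving, successively for $k=0,\dots,n-1$, the linear autonomous equations
\begin{equation}\label{scheme}
\pat v=A_kv+f_k\quad\text{on }(t_k,t_{k+1}),\qquad A_k=a(Z_v(t_k))\nabla^2,\quad f_k=f_v(t_k).
\end{equation}
Note that $A_k$ and $f_k$ depend only on the restriction of $v$ to $[0,t_k]$.

\begin{Lemma}\label{step}
For every $n$ the scheme \eqref{scheme} defines a function $v\in V_T$.
\end{Lemma}

\begin{proof}
We prove by induction on $k$ that $v$ is defined on $[0,t_k]$, belongs to $V_{t_k}$, and satisfies $\|v(t_k)\|_{2,q}\le M$. This is clear for $k=0$. Assume it for some $k<n$.

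By \eqref{h1} and \eqref{delta}, Theorem \ref{lin} applies to $A_k$, and $\|f_k\|_q\le B$. Part (ii) of that theorem extends $v$ to $[t_k,t_{k+1}]$, with
\[
\|v\|_{2,q}+\|\pat v\|_q\le N(M+B)=R
\]
on this interval. Hence $v\in V_{t_{k+1}}$.

It remains to recover the better bound $M$ at the time $t=t_{k+1}$. On the whole interval $(0,t)$ we write the scheme in terms of the last operator:
\[
\pat v=A_kv+f_k+g,\qquad g(s)=(A_j-A_k)v(s)+f_j-f_k\quad\text{for }s\in(t_j,t_{j+1}),\ j\le k .
\]
The steps have equal length, so $t_k-t_j=t-t_{j+1}\le t-s$ for such $s$. Thus \eqref{h2} gives
\[
\|g(s)\|_q\le L(R+1)(t-s)^\alpha .
\]
By construction, $v$ is continuous in $W^{2,q}$ and piecewise $C^1$ in $L^q$. Integrating the derivative of $s\mapsto e^{(t-s)A_k}v(s)$, we get the Duhamel formula
\[
v(t)=\Big(e^{tA_k}u_0+\int_0^te^{sA_k}f_k\ds\Big)+\int_0^te^{(t-s)A_k}g(s)\ds .
\]
We estimate the term in parentheses by part (ii) of Theorem \ref{lin}, and the last integral by part (i). In view of \eqref{T},
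\[
\|v(t)\|_{2,q}\le N(\|u_0\|_{2,q}+B)+NL(R+1)\int_0^t(t-s)^{\alpha-1}\ds\le M.\qedhere
\]
\end{proof}

\subsection{The limit and the return to Eulerian coordinates}\label{sec:lim}
Let $v^n\in V_T$ be the function obtained with $n$ steps. By \eqref{scheme} and \eqref{h2},
\begin{equation}\label{approx}
\|\pat v^n-a(Z_{v^n})\nabla^2v^n-f_{v^n}\|_{L^\infty(0,T;L^q)}\le L(R+1)(T/n)^\alpha .
\end{equation}
The embedding $W^{2,q}\hookrightarrow C^1(\Omega)$ is compact. By \eqref{equi} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^1(\Omega))$ to some $v$, and $v\in V_T$ by weak lower semicontinuity of the norm. Along this subsequence $Z_{v^n}\to Z_v$ uniformly, so $a(Z_{v^n})$ and $b(Z_{v^n})$ converge uniformly too. The derivatives $\pat v^n$, $\nabla^2v^n$ and $\nabla F_{v^n}$ are bounded in $L^q(Q_T)$, and hence converge weakly to $\pat v$, $\nabla^2v$ and $\nabla F_v$. Letting $n\to\infty$ in \eqref{approx}, we see that $v$ solves \eqref{Lag}, and therefore \eqref{mom}, almost everywhere.

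Membership in $V_T$ gives $v\in L^\infty(0,T;W^{2,q})\cap W^{1,\infty}(0,T;L^q)$ and $F\in W^{1,\infty}(0,T;W^{1,q})$. Moreover, $|F-\Id|\le\frac12$ by \eqref{h1}. Since $W^{1,q}$ is an algebra, \eqref{ansatz} and \eqref{mass} show that
\begin{equation}\label{three}
\tilde\varrho,\quad\nabla v\,F^{-1},\quad\pat\tilde\varrho\quad\text{belong to }L^\infty(0,T;W^{1,q}).
\end{equation}
This proves \eqref{regL}.

The map $X$ is $C^1$ in $(t,y)$, and $y\mapsto X(t,y)-y$ is periodic with Lipschitz constant at most $\frac12$. Hence $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^d$, and of $\Omega$, which is bi-Lipschitz uniformly in $t$. By the inverse function theorem, $(t,y)\mapsto(t,X(t,y))$ is a $C^1$ diffeomorphism of $[0,T]\times\Omega$. Such changes of variables preserve $L^q$ and $W^{1,q}$, and \eqref{chain} is valid for $W^{1,q}$ functions.

Thus \eqref{ansatz} defines continuous functions $\varrho>0$ and $u$ with initial values $\varrho_0$ and $u_0$, and $X$ is the flow of $u$. By \eqref{chain}, the three functions in \eqref{three} correspond to $\varrho$, $\nabla u$ and $\pat\varrho+u\cdot\nabla\varrho$, which therefore lie in $L^\infty(0,T;W^{1,q})$. Likewise $\pat u+u\cdot\nabla u\in L^\infty(0,T;L^q)$. Since $u$ is bounded, \eqref{regE} follows. Finally, \eqref{mass} and \eqref{mom} turn into
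\[
\pat\varrho+u\cdot\nabla\varrho=-\varrho\dvr u,\qquad\varrho(\pat u+u\cdot\nabla u)=\dvr\cS(\nabla u)-\nabla\pi(\varrho),
\]
which is \eqref{NS} by the product rule. This proves Theorem \ref{main}, given the result of the next section.

\section{Estimates for the frozen system}\label{sec:lin}
All coefficients in this section are independent of time.

\begin{Theorem}\label{lin}
Let $a_0\in C(\Omega)$ be elliptic at every point. There are $\varepsilon>0$ and $N\ge1$ with the following property. If $a\in C(\Omega)$ and $\|a-a_0\|_\infty\le\varepsilon$, then $A=a\nabla^2$ with domain $W^{2,q}$ generates a strongly continuous semigroup on $L^q$, and for all $f\in L^q$ and $w_0\in W^{2,q}$:
\begin{itemize}
\item[\rm(i)] $\|e^{tA}f\|_{2,q}\le Nt^{-1}\|f\|_q$ for $0<t\le1$;
\item[\rm(ii)] the function $w(t)=e^{tA}w_0+\int_0^te^{sA}f\ds$ belongs to $C([0,1];W^{2,q})\cap C^1([0,1];L^q)$, solves $\pat w=Aw+f$, and satisfies
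\[
\|w(t)\|_{2,q}+\|\pat w(t)\|_q\le N(\|w_0\|_{2,q}+\|f\|_q)\qquad(0\le t\le1).
\]
\end{itemize}
\end{Theorem}

The theorem follows from a resolvent estimate, which we first prove for constant coefficients. We allow complex-valued functions and write
\[
D_\lambda w=(|\lambda|w,\ |\lambda|^{1/2}\nabla w,\ \nabla^2w).
\]

\begin{Lemma}\label{const}
For every compact set $\mathcal E$ of constant elliptic families there is $c_0>0$ such that
\[
\|D_\lambda w\|_{L^q(\R^d)}\le c_0\|\lambda w-\bar a\nabla^2w\|_{L^q(\R^d)}
\]
whenever $\bar a\in\mathcal E$, $\re\lambda>0$ and $w\in W^{2,q}(\R^d)$.
\end{Lemma}

\begin{proof}
By ellipticity, $\lambda\Id+\bar a[\xi]$ is invertible if $\re\lambda\ge0$ and $(\lambda,\xi)\ne(0,0)$. The components of $D_\lambda w$ are obtained from $\lambda w-\bar a\nabla^2w$ by the Fourier multipliers
\[
m(\lambda,\xi)=|\lambda|^{1-|\beta|/2}(i\xi)^\beta(\lambda\Id+\bar a[\xi])^{-1},\qquad|\beta|\le2 .
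\]
Each derivative $\partial_\xi^\gamma m$ is continuous in $(\bar a,\lambda,\xi)$, and so is bounded on the compact set where $\bar a\in\mathcal E$, $\re\lambda\ge0$ and $|\lambda|+|\xi|^2=1$. Since $m(r^2\lambda,r\xi)=m(\lambda,\xi)$ for $r>0$, it follows that
\[
|\partial_\xi^\gamma m(\lambda,\xi)|\le c_\gamma(|\lambda|+|\xi|^2)^{-|\gamma|/2}\le c_\gamma|\xi|^{-|\gamma|}.
\]
We conclude by applying Theorem \ref{Mik} to each entry of $m(\lambda,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $a_\Delta=(\delta_{lm}\Id)$ be the coefficients of the Laplacian. Take $c_0$ from Lemma \ref{const} for
\[
\mathcal E=\{\theta a_0(y)+(1-\theta)a_\Delta:\ y\in\Omega,\ 0\le\theta\le1\},
\]
and set $\varepsilon=1/(4c_0)$. Choose a finite smooth partition of unity $(\zeta_i)$ on $\Omega$ such that each $\zeta_i$ is supported in a ball of radius less than $1$ on which $a_0$ oscillates by at most $\varepsilon$. All constants below depend only on $a_0$, $d$ and $q$.

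Let $A_\theta=\theta A+(1-\theta)\Delta$ with $0\le\theta\le1$, let $w\in W^{2,q}$ and let $\re\lambda\ge1$. On the support of $\zeta_i$ the coefficients of $A_\theta$ are within $2\varepsilon$ of a fixed element of $\mathcal E$. Regarding $\zeta_iw$ as a function on $\R^d$, we get from Lemma \ref{const}
\[
\|D_\lambda(\zeta_iw)\|_q\le c_0\|(\lambda-A_\theta)(\zeta_iw)\|_q+\tfrac12\|\nabla^2(\zeta_iw)\|_q .
\]
The last term is absorbed by the left-hand side. The commutator of $A_\theta$ with $\zeta_i$ is a first-order operator with bounded coefficients, so summation over $i$ gives
\[
\|D_\lambda w\|_q\le c\|(\lambda-A_\theta)w\|_q+c\|w\|_{1,q}.
\]
Since $\|w\|_{1,q}\le c|\lambda|^{-1/2}\|D_\lambda w\|_q$, there is $\omega\ge1$ such that
\begin{equation}\label{res}
|\lambda|\,\|w\|_q+\|w\|_{2,q}\le c\|(\lambda-A_\theta)w\|_q\qquad(\re\lambda\ge\omega,\ 0\le\theta\le1).
\end{equation}

The range of $\lambda-\Delta:W^{2,q}\to L^q$ is closed by \eqref{res} and contains all trigonometric polynomials, so this operator is onto. By Proposition \ref{cont}, $\lambda-A$ is onto as well. Now \eqref{res} with $\theta=1$ shows that Theorem \ref{gen} applies, and
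\begin{equation}\label{sg}
\|e^{tA}f\|_q+t\|Ae^{tA}f\|_q\le c\|f\|_q\qquad(0<t\le1).
\end{equation}
The semigroup preserves real-valued functions because $a$ is real. By \eqref{res} with $\lambda=\omega$, the norms $\|w\|_{2,q}$ and $\|w\|_q+\|Aw\|_q$ are equivalent, uniformly in $a$. Hence \eqref{sg} implies (i). It also implies (ii), because the function $w$ defined there satisfies, as for any strongly continuous semigroup,
\[
\pat w(t)=Aw(t)+f=e^{tA}(Aw_0+f).\qedhere
\]
\end{proof}

\section{Appendix}
Apart from basic properties of Sobolev spaces and semigroups, the proof uses the following four classical results.

\begin{Theorem}[Mikhlin; Theorem 6.2.7 in \cite{Gra}]\label{Mik}
Let $1<q<\infty$, and let $m:\R^d\setminus\{0\}\to\mathbb C$ be smooth with $|\partial^\gamma m(\xi)|\le K|\xi|^{-|\gamma|}$ for $|\gamma|\le\lfloor d/2\rfloor+1$. Then the Fourier multiplier with symbol $m$ is bounded on $L^q(\R^d)$, with norm at most $c(d,q)K$.
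\end{Theorem}

\begin{Theorem}[Propositions 2.1.11, 2.1.1 and 2.1.4 in \cite{Lun}]\label{gen}
Let $A$ be a densely defined operator in a complex Banach space $Y$, and let $\omega>0$. Assume that every $\lambda$ with $\re\lambda\ge\omega$ lies in the resolvent set of $A$ and satisfies $\|\lambda(\lambda-A)^{-1}\|\le K$. Then $A$ generates a strongly continuous analytic semigroup, $e^{tA}Y\subset D(A)$ for $t>0$, and
\[
\|e^{tA}\|+t\|Ae^{tA}\|\le c(\omega,K)\qquad(0<t\le1).
\]
\end{Theorem}

The constant depends only on $\omega$ and $K$ because a Neumann series extends the resolvent bound to a sector determined by these two numbers, and $e^{tA}$ is the integral of $(2\pi i)^{-1}e^{\lambda t}(\lambda-A)^{-1}$ along a contour in that sector.

\begin{Proposition}[Method of continuity; Theorem 5.2 in \cite{GT}]\label{cont}
Let $P_0,P_1:Y_1\to Y_2$ be bounded linear operators between Banach spaces. Assume that $\|w\|_{Y_1}\le K\|((1-\theta)P_0+\theta P_1)w\|_{Y_2}$ for all $w\in Y_1$ and $\theta\in[0,1]$. If $P_0$ is onto, then so is $P_1$.
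\end{Proposition}

\begin{Proposition}[Gagliardo--Nirenberg inequality; \cite{Nir}]\label{GN}
Let $d<q<\infty$ and $\alpha=\frac12(1-\frac dq)$. Then
\[
\|w\|_{C^1(\Omega)}\le c(d,q)\,\|w\|_q^{\alpha}\,\|w\|_{2,q}^{1-\alpha}\qquad\text{for all }w\in W^{2,q}(\Omega).
\]
\end{Proposition}

\end{document}
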